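\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\numberwithin{equation}{section}

\newcommand{\bfone}{{\mathbf{1}}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\dd}{{\mathrm{d}}}
\newcommand{\AC}{{\mathrm{AC}}}
\newcommand{\cX}{{\mathcal{X}}}
\newcommand{\cY}{{\mathcal{Y}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cH}{{\mathcal{H}}}

\begin{document}
\title[Optimal conditions for path-dependent Hamilton--Jacobi equations]
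{Path-dependent Hamilton--Jacobi equations with time-measurable Hamiltonians:
optimal conditions for well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how regular a time-measurable Hamiltonian must be, in the path
and in the unknown, for a path-dependent Hamilton--Jacobi equation to have a
unique minimax solution. Prescribe moduli of continuity in these two variables,
which may depend on the size of the gradient. Then existence and uniqueness hold
for all data with these moduli if and only if the sublevel sets of the first
modulus have infinite area and the second, one-sided, modulus satisfies Osgood's
condition uniformly in the gradient. This criterion replaces the hypotheses of
Bandini and Keller that the Hamiltonian be Lipschitz in the path and monotone in
the unknown. For bounded, uniformly continuous data, it remains valid with no
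Lipschitz, convexity, or growth condition in the gradient.
\end{abstract}
\maketitle

\noindent\textbf{AMS 2020:} 35F21, 49L25, 34K35

\pagestyle{plain}

\section{Introduction}
The subject of this paper is the terminal-value problem
\begin{equation}\label{E:HJ}
\begin{split}
\partial_t u(t,x)+H(t,x,u(t,x),\partial_x u(t,x))&=0,\quad (t,x)\in[0,T)\times\Omega,\\
u(T,x)&=h(x),\quad x\in\Omega,
\end{split}
\end{equation}
on the space $\Omega=D([0,T],\R^d)$ of c\`adl\`ag paths. Both $u$ and
$H=H(t,x,y,z)$ depend on $x$ only through its history up to time $t$, the symbols
$\partial_t$ and $\partial_x$ denote path derivatives, and $H$ is merely
measurable in $t$. The model case is the Isaacs Hamiltonian
\begin{equation}\label{E:Isaacs}
H(t,x,y,z)=\min_{a}\max_{b}\,[\ell(t,x,a,b)+f(t,x,a,b)\cdot z-\mu(t,x,a,b)\,y]
\end{equation}
of a game with delayed dynamics $f$, running cost $\ell$, and discount rate $\mu$.

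Bandini and Keller \cite[Corollary~5.4 and Theorem~6.4]{BK} proved that
\eqref{E:HJ} has a unique minimax solution for every continuous $h$. Apart from a
growth bound, they make three hypotheses: $H$ is Lipschitz in $z$, it is Lipschitz
in $x$ with a constant of order $1+\abs{y}+\abs{z}$, and it is non-increasing in
$y$. We find the optimal replacements for the last two hypotheses, and we remove
the first one for bounded, uniformly continuous data.

Call $\omega:[0,\infty)^2\to[0,\infty)$ a \emph{modulus} if it is non-decreasing in
both variables and, for every $p$, the function $\omega(\cdot,p)$ is subadditive
with $\omega(0+,p)=0$. Write $\norm{x}_t:=\sup_{s\le t}\abs{x(s)}$. Given moduli
$\omega$ and $\kappa$, consider the Hamiltonians that satisfy
\begin{equation}\label{E:Class}
H(t,x,y,z)-H(t,\tilde x,\tilde y,z)\le
\lambda(t)\bigl[\omega(\norm{x-\tilde x}_t,\abs{z})+\kappa(y-\tilde y,\abs{z})\bigr]
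\quad\text{for $y\ge\tilde y$}
\end{equation}
with some integrable $\lambda\ge0$. We show in Theorem~\ref{T:Sharp} that
\eqref{E:HJ} has a unique minimax solution throughout this class \emph{if and only
if} the \emph{area condition}
\begin{equation}\label{E:Area}
\operatorname{Leb}\,\{(r,p)\in(0,1)\times(0,\infty):\ \omega(r,p)\le\eps\}=\infty
\quad\text{for every $\eps>0$}
\end{equation}
and the \emph{uniform Osgood condition}
\begin{equation}\label{E:Osgood}
\int_0^1\frac{\dd q}{\sup_{p\ge0}\kappa(q,p)}=\infty
\end{equation}
both hold. For instance, $\omega(r,p)=\sigma(r)(1+p)^b$ with $b>0$ satisfies
\eqref{E:Area} exactly when $\int_0^1\sigma(r)^{-1/b}\,\dd r=\infty$. For $b=1$ this
is Osgood's condition, and for $\sigma(r)=r^a$ it reads $a\ge b$. Moduli of the
Crandall--Lions form $m(r(1+p))$ always satisfy \eqref{E:Area}.

Sufficiency is a special case of our existence and uniqueness result,
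Theorem~\ref{T:Main}, which needs only local, one-sided versions of the two
conditions. If either condition fails, we construct a continuous, autonomous,
non-path-dependent Hamiltonian in the class for which there is no minimax solution.
If \eqref{E:Area} fails, we also construct one for which there are two.

We work in two settings at once. In case (A), $H$ is Lipschitz in $z$ with an
integrable coefficient, $h$ is any continuous function, and the notion of solution
is that of \cite{BK}. In case (B), $H$ need not be Lipschitz in $z$ and may grow
arbitrarily fast; every continuous $H=H(z)$ is allowed. In exchange, the data have
to be bounded and uniformly continuous in the sense of Assumption~\ref{A:Basic}.
We do not treat unbounded data together with superlinear Hamiltonians. Note also
that optimality refers to the classes \eqref{E:Class}, not to each individual
Hamiltonian.

\subsection{Further related literature}
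Minimax solutions are due to Subbotin \cite{Subbotin}. The path-dependent theory,
begun by Lukoyanov, is surveyed in \cite{GL}. Continuous Hamiltonians that are
Lipschitz for the supremum norm were treated in \cite{GLP} by means of a penalty
functional of Zhou \cite{Zhou}.

The closest results after \cite{BK} concern Hamiltonians without $u$-dependence.
Gomoyunov \cite{G1} proves existence, uniqueness, and stability for
time-measurable Hamiltonians that are Lipschitz in $x$ and $z$ with integrable
coefficients. Bayraktar, Gomoyunov, and Keller \cite{BGK} treat continuous
Hamiltonians that are Lipschitz in $z$ and satisfy a one-sided condition of
Crandall--Lions type in $x$. They work in a Hilbert space with an additional
monotone operator, which we do not consider. Case (A) of Theorem~\ref{T:Main}
covers the hypotheses of \cite{BK} and \cite{G1}, and those of \cite{BGK} for
equations in $\R^d$ without that operator (Remark~\ref{R:Examples}).

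Without a Lipschitz condition in $z$, Bayraktar and Keller \cite{BayK} study
Bellman equations with super-quadratic growth. Gomoyunov \cite{G2} proves
uniqueness of viscosity solutions for continuous Hamiltonians that are locally
Lipschitz in $x$.

In finite dimensions, comparison under general structure conditions, obtained from
supersolutions of a doubled equation, appears in \cite{CIL}, and Osgood conditions
in the unknown appear in \cite{Papi}. It has been known since \cite{CL} that mere
continuity in the state variable does not ensure uniqueness. We are not aware of an
earlier necessary and sufficient condition such as \eqref{E:Area}, even without
path dependence.

\subsection{Some difficulties and their resolutions}
The penalty used in \cite{BK} is quadratic in $\norm{x-\tilde x}_t$, which ties it
to moduli of Crandall--Lions type. We use a penalty whose slope stays inside a
sublevel set of $\omega$. The height that such a penalty can reach is governed by
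the area of that set, and this is the origin of \eqref{E:Area}. An Osgood change of
the dependent variable multiplies slopes by a bounded factor, which does not affect
\eqref{E:Area}. As in \cite{Subbotin,GLP,G1}, the gradient of the penalty is used as
a feedback along characteristics. No pointwise inequality in time is then needed.

For existence, we recast the scheme of \cite[section~8]{Subbotin} in terms of
maximal stable sets, in the spirit of \cite{KS}. Monotonicity in $y$ can be dropped
because solutions of scalar differential equations can always be chosen in the
right order.

If $H$ is not Lipschitz in $z$, there is no bound on the speed of characteristics.
Following Subbotin's idea of varying the characteristic inclusion, we replace the
bound by a superlinear cost for speed. This cost restores compactness.

\subsection{Organization of the rest of the paper}
Section~\ref{S:Setting} fixes notation, and section~\ref{S:Derivatives} introduces
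the penalty. The assumptions and the notion of solution are in
section~\ref{S:Minimax}. Section~\ref{S:Comparison} proves a comparison principle.
Section~\ref{S:Existence} proves existence, stability, and consistency with
classical solutions. Section~\ref{S:Sharp} shows that \eqref{E:Area} and
\eqref{E:Osgood} are optimal.

\section{Setting and notation}\label{S:Setting}
The space $\Omega$ carries the norm $\norm{\cdot}_T$, and $[0,T]\times\Omega$ carries
the pseudo-metric
\[
\mathbf d_\infty((t,x),(s,\tilde x)):=\abs{t-s}+\norm{x(\cdot\wedge t)-\tilde x(\cdot\wedge s)}_T .
\]
Points at distance zero are identified. Pairs of paths are regarded as paths in
$\R^{2d}$. Nothing below changes if $\Omega$ is replaced by $C([-\tau,T],\R^d)$ with
$\tau\ge0$.

Let $L^1_+$ be the set of non-negative integrable functions on $(0,T)$. Let
$\AC(t_0,x_0)$ be the set of paths that equal $x_0$ on $[0,t_0]$ and are absolutely
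continuous on $[t_0,T]$. For $L\in L^1_+$, put
\[
\cX^L(t_0,x_0):=\{x\in\AC(t_0,x_0):\ \abs{x'(t)}\le L(t)(1+\norm{x}_t)\text{ a.e.~on }(t_0,T)\}.
\]

\begin{remark}\label{R:X}
Let $(t_n,x_n)\to(t_0,x_0)$. By Gronwall's inequality, every $x\in\cX^L(t_n,x_n)$
has the form $x_n(\cdot\wedge t_n)+\int_0^\cdot f\,\dd s$ with $\abs{f}\le CL$, where
$C$ does not depend on $n$. Hence $\bigcup_n\cX^L(t_n,x_n)$ is relatively compact by
the Arzel\`a--Ascoli theorem. The bound on $x'$, in integrated form, survives
uniform limits, so $\cX^L(t_0,x_0)$ is compact.

If $\xi_n\to\xi\in\AC(t_0,x_0)$ uniformly and $s_n\to s$ in $[t_0,T]$, then
$(s_n,\xi_n)\to(s,\xi)$. In particular, $[t_0,T]\times\cX^L(t_0,x_0)$ is compact for
$\mathbf d_\infty$.
\end{remark}

The following standard fact will take the place of monotonicity in $y$.

\begin{lemma}\label{L:Order}
Let $g:[t_0,T]\times\R\to\R$ be measurable in $t$ and continuous in $y$, with
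$\abs{g(t,y)}\le m(t)(1+\abs{y})$ for some $m\in L^1_+$. Let $\eta$ be a bounded Borel
function with
\[
\eta(t)-\eta(s)\le\int_s^t g(r,\eta(r))\,\dd r,\qquad t_0\le s\le t\le T.
\]
If $y_0\ge\eta(t_0)$, then the problem $y'=g(t,y)$, $y(t_0)=y_0$, has a solution
$y\ge\eta$ on $[t_0,T]$. The same holds with the three inequalities involving $\eta$
reversed.
\end{lemma}
\begin{proof}
By Carath\'eodory's theorem, the problem $y'=g(t,\max\{y,\eta(t)\})$, $y(t_0)=y_0$,
has a solution on $[t_0,T]$. Suppose that $y(t)<\eta(t)$. Let $s$ be the supremum of
$\{r\le t:y(r)\ge\eta(r)\}$, and take points $s_k\to s$ of this set. Since $y<\eta$ on
$(s,t]$,
\[
\eta(t)-y(t)\le\int_{s_k}^s\bigl[g(r,\eta(r))-g(r,\max\{y(r),\eta(r)\})\bigr]\,\dd r\to0,
\]
a contradiction. The reversed statement follows by changing signs.
\end{proof}

\section{Path derivatives}\label{S:Derivatives}
We define Kim's derivatives \cite{Kim} through the chain rule along absolutely
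continuous paths.

\begin{definition}
A continuous function $\varphi:[0,T]\times\Omega\to\R$ has the \emph{path
derivatives} $\partial_t\varphi$ and $\partial_x\varphi$ if $\partial_x\varphi$ is
continuous and, for all $(t_0,x_0)$ and $x\in\AC(t_0,x_0)$, the function
$t\mapsto\varphi(t,x)$ is absolutely continuous on $[t_0,T]$ with derivative
$\partial_t\varphi(t,x)+x'(t)\cdot\partial_x\varphi(t,x)$ a.e.
\end{definition}

Put
\[
N(t,x):=\frac12\Bigl(\norm{x}_t+\frac{\abs{x(t)}^2}{\norm{x}_t}\Bigr),
\]
with $N(t,x):=0$ if $\norm{x}_t=0$. Then $N(t,x)\le\norm{x}_t\le2N(t,x)$. This is a
variant of Zhou's functional \cite{Zhou}: if $\Psi$ denotes the version used in
\cite{BK}, then $4N(t,x)^2=\Psi(t,x,0)+3\abs{x(t)}^2$.

\begin{lemma}\label{L:Penalty}
Let $g\ge0$ be continuous with compact support in $(0,\infty)$. Then
$V(t,x):=\int_0^{N(t,x)}g(r)\,\dd r$ has the path derivatives
\[
\partial_tV=0,\qquad\partial_xV(t,x)=g(N(t,x))\,\frac{x(t)}{\norm{x}_t},
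\]
where $\partial_xV(t,x):=0$ if $\norm{x}_t=0$.
\end{lemma}
\begin{proof}
The functions $V$ and $\partial_xV$ are continuous because $\norm{x}_t$ and $x(t)$ are
$\mathbf d_\infty$-continuous and $g(N)=0$ for small $\norm{x}_t$. Let
$x\in\AC(t_0,x_0)$ and $m(t):=\norm{x}_t$. Since
$0\le m(t)-m(s)\le\int_s^t\abs{x'}\,\dd r$ for $t_0\le s\le t$, the function $m$ is
absolutely continuous on $[t_0,T]$. Now $V(t,x)$ vanishes while $m(t)$ lies below
the support of $g$, and it is a $C^1$ function of $(m(t),x(t))$ where $m(t)>0$. So it
is absolutely continuous and, a.e.~on $\{m>0\}$,
\[
\frac{\dd}{\dd t}V(t,x)=g(N(t,x))\Bigl[\frac12\Bigl(1-\frac{\abs{x(t)}^2}{m(t)^2}\Bigr)m'(t)
+\frac{x(t)\cdot x'(t)}{m(t)}\Bigr].
\]
The first term vanishes because $m$ is locally constant on $\{\abs{x}<m\}$.
\end{proof}

\section{Minimax solutions}\label{S:Minimax}
Let $H:[0,T]\times\Omega\times\R\times\R^d\to\R$ and $h:\Omega\to\R$. Conditions on $H$
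are required for $t$ outside a null set that does not depend on the other arguments
of $H$. The first assumption holds throughout the paper.

\begin{assumption}\label{A:Basic}
The function $h$ is continuous. The function $H$ is Borel measurable in $t$,
continuous in $(x,y,z)$, and satisfies $H(t,x,y,z)=H(t,x(\cdot\wedge t),y,z)$. Moreover,
one of the following holds with some $L\in L^1_+$.

(A) We have
\[
\abs{H(t,x,y,z)-H(t,x,y,\tilde z)}\le L(t)(1+\norm{x}_t)\abs{z-\tilde z}.
\]
For every compact $K\subset\Omega$, there is an $m\in L^1_+$ with
$\abs{H(t,x,y,0)}\le m(t)(1+\abs{y})$ for $x\in K$.

(B) The function $h$ is bounded and uniformly continuous, and
$\abs{H(t,x,y,0)}\le L(t)(1+\abs{y})$. For every $R>0$, there is a non-decreasing
$\gamma_R:[0,\infty)\to[0,\infty)$ with $\gamma_R(0+)=0$ and
\[
\abs{H(t,x,y,z)-H(t,x,y,\tilde z)}\le L(t)\,\gamma_R(\abs{z-\tilde z})
\quad\text{for $\abs{z}\le R$, $\tilde z\in\R^d$.}
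\]
\end{assumption}

The case and the function $L$ are fixed from now on. A \emph{domain} is a set
$[t_0,T]\times K$, where $K=\cX^L(t_0,x_0)$ for some $x_0$ in case (A), and $K=\Omega$ in
case (B). In both cases, $h$ is uniformly continuous on $K$.

The second assumption is used only where we say so.

\begin{assumption}\label{A:Structure}
For every domain $[t_0,T]\times K$ and every $M>0$, the following hold with
$t\in(t_0,T)$, $x,\tilde x\in K$, and $y,\tilde y\in[-M,M]$.

(i) For every $\eps>0$, there are $r_0>0$, $e\in L^1_+$ with $\norm{e}_{L^1}\le\eps$, and a
non-increasing $P:(0,r_0]\to[0,\infty)$ with $\int_0^{r_0}P(r)\,\dd r=\infty$, such that
\[
H(t,x,y,z)-H(t,\tilde x,y,z)\le e(t)
\]
whenever $0<\norm{x-\tilde x}_t\le r_0$, $\abs{z}\le P(\norm{x-\tilde x}_t)$, and $z$ is a
non-negative multiple of $x(t)-\tilde x(t)$.

(ii) There are $\lambda\in L^1_+$ and a continuous non-decreasing
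$\beta:(0,\infty)\to(0,\infty)$ with $\int_0^1\dd q/\beta(q)=\infty$, such that
\[
H(t,x,y,z)-H(t,x,\tilde y,z)\le\lambda(t)\,\beta(y-\tilde y)
\quad\text{for $y>\tilde y$, $z\in\R^d$.}
\]
\end{assumption}

\begin{remark}\label{R:Examples}
The hypotheses of \cite[Assumption~4.2]{BK} and of \cite[Assumption~1.1]{G1} imply
case (A) and Assumption~\ref{A:Structure}, with $P(r)=\delta/r$ for small $\delta$ and
$r_0$, and with $\lambda=0$ in (ii). So does hypothesis $\mathbf H(F)$ of \cite{BGK}
in~$\R^d$.

For a wider class, take \eqref{E:Isaacs} with compact metric control sets. Let
$f$, $\ell$, $\mu$ be non-anticipating, measurable in $t$, and continuous in the other
variables. Suppose that $\abs{f}\le L(t)(1+\norm{x}_t)$, that $\abs{\ell}+\abs{\mu}$ has an
integrable bound on each compact set of paths, and that
\[
[f(t,x,a,b)-f(t,\tilde x,a,b)]\cdot[x(t)-\tilde x(t)]
\le L(t)\,\abs{x(t)-\tilde x(t)}\,\sigma(\norm{x-\tilde x}_t),
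\]
where $\sigma$ is non-decreasing, positive on $(0,\infty)$, and
$\int_0^1\dd r/\sigma(r)=\infty$. Then (ii) holds with $\beta(q)=q$. Condition (i) holds
with $P=\delta/\sigma$, because the moduli of continuity of $\ell(t,\cdot)$ and
$\mu(t,\cdot)$ on $K$ tend to zero in $L^1(0,T)$ by dominated convergence. Thus neither
$\ell$ nor $\mu$ needs any quantitative regularity, and $\mu$ may change sign.
\end{remark}

To each $z\in\R^d$ we attach a set $\cC(z)$ of \emph{costs} $c(t,x,f)$, where
$f\in\R^d$ is a velocity. In case (A), the only cost is
\[
c(t,x,f):=\begin{cases}0&\text{if $\abs{f}\le L(t)(1+\norm{x}_t)$,}\\ \infty&\text{otherwise.}\end{cases}
\]
In case (B), the set $\cC(z)$ consists of the functions
\[
c(t,x,f):=\sup_{s\ge0}\,[s\abs{f}-L(t)\Gamma(s)],
\]
where $\Gamma:[0,\infty)\to[0,\infty)$ is convex, non-decreasing, and satisfies
\begin{equation}\label{E:Gamma}
\abs{H(t,x,y,z)-H(t,x,y,\tilde z)}\le L(t)\,\Gamma(\abs{z-\tilde z})
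\quad\text{for all $x$, $y$, $\tilde z$.}
\end{equation}
Note that then $c(t,x,f)\ge c(t,x,0)=-L(t)\Gamma(0)$. In both cases,
\begin{equation}\label{E:SmallCost}
\text{for all $R,\eps>0$, there is a $c\in\textstyle\bigcap_{\abs{z}\le R}\cC(z)$ with $c\ge-\eps L$.}
\end{equation}
In case (B), choose $\delta>0$ with $\gamma_R(\delta)\le\eps$ and take
$\Gamma(s):=\eps+\delta^{-1}\int_0^s\gamma_R(r+\delta)\,\dd r$. This function is convex and
dominates $\gamma_R$.

Given a cost $c$ and a bounded Borel function $z(\cdot)$, let
$\cY^c_\pm(t_0,x_0,y_0,z)$ be the set of pairs $(x,y)$ such that $x\in\AC(t_0,x_0)$,
$y$ is absolutely continuous on $[t_0,T]$, $y(t_0)=y_0$, and
\[
y'(t)=x'(t)\cdot z(t)-H(t,x,y(t),z(t))\mp c(t,x,x'(t))\quad\text{a.e.~on $(t_0,T)$.}
\]
We call these pairs \emph{characteristics}. They can be concatenated because $H$
and $c$ are non-anticipating. A characteristic that starts in a domain stays in it.

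\begin{definition}\label{D:Minimax}
Let $u:[0,T]\times\Omega\to\R$. In case (B), let $u$ be bounded.

(i) $u$ is a \emph{minimax supersolution} of \eqref{E:HJ} if it is lower
semicontinuous, $u(T,\cdot)\ge h$, and the following holds. For all
$(t_0,x_0,z)\in[0,T)\times\Omega\times\R^d$, $c\in\cC(z)$, and $y_0\ge u(t_0,x_0)$, some
$(x,y)\in\cY^c_+(t_0,x_0,y_0,z)$ satisfies $y\ge u(\cdot,x)$ on $[t_0,T]$.

(ii) $u$ is a \emph{minimax subsolution} if it is upper semicontinuous,
$u(T,\cdot)\le h$, and, for all such $(t_0,x_0,z,c)$ and $y_0\le u(t_0,x_0)$, some
$(x,y)\in\cY^c_-(t_0,x_0,y_0,z)$ satisfies $y\le u(\cdot,x)$ on $[t_0,T]$.

(iii) $u$ is a \emph{minimax solution} if it satisfies (i) and (ii).
\end{definition}

In case (A) with constant $L$, these are exactly the minimax $L$-semisolutions and
$L$-solutions of \cite[Definition~4.5]{BK}.

\begin{remark}\label{R:Symmetry}
Replacing $u$, $h$, and $H(t,x,y,z)$ by $-u$, $-h$, and $-H(t,x,-y,-z)$ preserves both
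assumptions. It exchanges $\cY_+$ with $\cY_-$, and supersolutions with subsolutions.
So each statement below has a mirror image.
\end{remark}

\begin{lemma}\label{L:Compact}
Let $c$ be a cost, let $(t_n,x_n,y_n)\to(t_0,x_0,y_0)$ in $[0,T]\times\Omega\times\R$, and
let $\abs{z_n(\cdot)}\le R$. Let $(\xi_n,\eta_n)\in\cY^c_+(t_n,x_n,y_n,z_n)$ satisfy
$\eta_n(T)\ge h(\xi_n)$, and put $\eta_n:=y_n$ on $[0,t_n]$. Then, along a subsequence,
$\xi_n$ converges uniformly to some $\xi\in\AC(t_0,x_0)$ and $\eta_n$ converges
pointwise. If, in addition, $z_n\to z$ a.e.~along this subsequence, then there is an
$\eta$ with
\[
(\xi,\eta)\in\cY^c_+(t_0,x_0,y_0,z)\quad\text{and}\quad\eta\ge\lim_n\eta_n\text{ on $[t_0,T]$.}
\]
\end{lemma}
\begin{proof}
Put $f_n:=\bfone_{(t_n,T)}\,\xi_n'$ and $c_n(t):=c(t,\xi_n,f_n(t))$.

(i) Bounds: We claim that $(f_n)$ is uniformly integrable, that $(\eta_n)$ is bounded
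uniformly and in variation, and that $\abs{H(t,\xi_n,y,z_n(t))}\le m(t)(1+\abs{y})$ for
a single $m\in L^1_+$.

In case (A), Remark~\ref{R:X} gives $\abs{f_n}\le CL$ and relative compactness of
$\{\xi_n\}$. This provides $m$, and Gronwall's inequality gives the bounds on $\eta_n$.

In case (B), take $m=(1+\gamma_R(R))L$. Since $k_n:=c_n+L\Gamma(2R)\ge2R\abs{f_n}$,
\begin{equation}\label{E:Coercive}
\eta_n'\le CL(1+\abs{\eta_n})-k_n/2\quad\text{a.e.~on $(t_n,T)$.}
\end{equation}
Therefore
\[
t\mapsto\int_0^{\eta_n(t)}\frac{\dd q}{1+\abs{q}}-C\int_0^tL(s)\,\dd s
\]
is non-increasing. As $(y_n)$ is bounded and $\eta_n(T)\ge\inf h$, the functions $\eta_n$
are uniformly bounded. Integrating \eqref{E:Coercive} now shows that $(k_n)$, and
hence $(c_n)$, is bounded in $L^1$. The inequality $\abs{f_n}\le(c_n+L\Gamma(s))/s$,
valid for all $s>0$, gives uniform integrability. Finally, $(\eta_n')$ is bounded in
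$L^1$ by the equation for $\eta_n$.

(ii) Passage to the limit: By the theorems of Dunford--Pettis and Helly, we may
assume that $f_n\to f$ weakly in $L^1$ and $\eta_n\to\bar\eta$ pointwise. Then $f=0$
a.e.~on $(0,t_0)$, and $\xi_n\to\xi:=x_0(\cdot\wedge t_0)+\int_0^\cdot f\,\dd s$ uniformly.
For $s\le t$,
\[
\int_s^tc(r,\xi,f(r))\,\dd r\le\liminf_n\int_s^tc_n(r)\,\dd r<\infty.
\]
In case (A), both sides vanish because the integrated speed bound passes to the
limit. In case (B), this follows from the lemmas of Mazur and Fatou, because $c$ is
independent of the path, convex and lower semicontinuous in $f$, and bounded below
by an integrable function.

Since $c_n\le0$ on $(0,t_n)$, we have
\[
\eta_n(t)-\eta_n(s)\le\int_s^t\bigl[f_n\cdot z_n-\bfone_{(t_n,T)}H(r,\xi_n,\eta_n,z_n)-c_n\bigr]\,\dd r .
\]
Let $z_n\to z$ a.e. By Egorov's theorem and uniform integrability,
$f_n\cdot(z_n-z)\to0$ in $L^1$. With dominated convergence for the term containing $H$,
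we get
\[
\bar\eta(t)-\bar\eta(s)\le\int_s^t\bigl[f\cdot z-H(r,\xi,\bar\eta,z)-c(r,\xi,f)\bigr]\,\dd r,
\qquad t_0\le s\le t\le T.
\]
Moreover, $\bar\eta(t_0)\le y_0$, because $t_n\to t_0$ and the positive parts of $\eta_n'$
are uniformly integrable. Lemma~\ref{L:Order} now provides $\eta$.
\end{proof}

\begin{lemma}\label{L:Meet}
Let $c\in\cC(z)$ and $\tilde c\in\cC(\tilde z)$. For every $(t_0,x_0,y_0)$, there are a
path $x$ and functions $y_-\le y_+$ with
$(x,y_-)\in\cY^c_-(t_0,x_0,y_0,z)$ and $(x,y_+)\in\cY^{\tilde c}_+(t_0,x_0,y_0,\tilde z)$.
\end{lemma}
\begin{proof}
It suffices to find an $x\in\AC(t_0,x_0)$ along which both costs are integrable and,
for all $y$,
\begin{equation}\label{E:Meet}
H(t,x,y,\tilde z)-H(t,x,y,z)\le x'(t)\cdot(\tilde z-z)-(c+\tilde c)(t,x,x'(t)).
\end{equation}
Indeed, Carath\'eodory's theorem then gives $y_-$, and Lemma~\ref{L:Order} with
$\eta=y_-$ gives $y_+$. Write $\tilde z-z=\rho\,\mathbf n$ with $\rho\ge0$ and
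$\abs{\mathbf n}=1$. In case (A), solve $x'=L(t)(1+\norm{x}_t)\,\mathbf n$ by Picard
iteration.

In case (B), let $\Gamma$ and $\tilde\Gamma$ define $c$ and $\tilde c$. Extend them to
convex functions on $\R$ that are constant on $(-\infty,0]$. The function
$s\mapsto\Gamma(s)+\tilde\Gamma(\rho-s)$ attains its minimum over $\R$ at some
$s\in[0,\rho]$. So there is a common subgradient
$\nu\in\partial\Gamma(s)\cap\partial\tilde\Gamma(\rho-s)$, and $\nu\ge0$. For
$x'=\nu L(t)\,\mathbf n$, the two costs equal $L(t)[\nu s-\Gamma(s)]$ and
$L(t)[\nu(\rho-s)-\tilde\Gamma(\rho-s)]$. The right-hand side of \eqref{E:Meet} is then
$L(t)[\Gamma(s)+\tilde\Gamma(\rho-s)]$. Apply \eqref{E:Gamma} twice, with the intermediate
point $z+s\,\mathbf n$.
\end{proof}

\section{Comparison principle}\label{S:Comparison}
We compare semisolutions for two sets of data, which will also give stability. In
this section, $(H_1,h_1)$ denotes a second pair that satisfies
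Assumption~\ref{A:Basic}, in the same case and with the same $L$. First we show
that the constant $z$ in Definition~\ref{D:Minimax} can be replaced by a feedback.

\begin{lemma}\label{L:Feedback}
Let $u$ be a minimax subsolution for $(H_1,h_1)$ and $v$ a minimax supersolution for
$(H,h)$. Let $(t_1,x_1)$ lie in a domain $[t_0,T]\times K$, and let
$Z:[t_1,T]\times K\times K\to\R^d$ be continuous with $\abs{Z}\le R$. Let $c_1$ and $c$
belong to $\bigcap_{\abs{z}\le R}\cC(z)$ for $H_1$ and $H$, respectively. Then there are
characteristics
\begin{align*}
(x,y)&\in\cY^{c_1}_-(t_1,x_1,u(t_1,x_1),z)\quad\text{for $H_1$,}\\
(\tilde x,\tilde y)&\in\cY^{c}_+(t_1,x_1,v(t_1,x_1),z)\quad\text{for $H$,}
\end{align*}
such that $z(t)=Z(t,x,\tilde x)$, $y(t)\le u(t,x)$, and $\tilde y(t)\ge v(t,\tilde x)$ on
$[t_1,T]$.
\end{lemma}
\begin{proof}
We may assume that $t_1<T$. Divide $[t_1,T]$ into $n$ equal intervals $[s_i,s_{i+1}]$.
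On each interval in turn, apply Definition~\ref{D:Minimax} to $u$ and to $v$ with the
constant $z_n:=Z(s_i,\xi_n,\tilde\xi_n)$, where $\xi_n$ and $\tilde\xi_n$ are the paths
built up to time $s_i$. This gives characteristics $(\xi_n,\eta_n)$ and
$(\tilde\xi_n,\tilde\eta_n)$ for a step function $z_n(\cdot)$, with
$\eta_n\le u(\cdot,\xi_n)$ and $\tilde\eta_n\ge v(\cdot,\tilde\xi_n)$.

By Lemma~\ref{L:Compact} and its mirror image, $(\xi_n,\tilde\xi_n)\to(x,\tilde x)$
along a subsequence. Then $z_n(t)\to Z(t,x,\tilde x)$ by Remark~\ref{R:X}. The second
part of Lemma~\ref{L:Compact} gives $\tilde y$ with
$\tilde y(t)\ge\liminf_nv(t,\tilde\xi_n)\ge v(t,\tilde x)$. Its mirror image gives $y$.
\end{proof}

\begin{theorem}\label{T:Comparison}
Let $H$ satisfy Assumption~\ref{A:Structure}. For every domain $[t_0,T]\times K$ and all
$M,\theta>0$, there are $R,\eps>0$, independent of $(H_1,h_1)$, with the following
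property. Suppose that $h_1\le h+\eps$ on $K$ and that
\[
H_1(t,x,y,z)\le H(t,x,y,z)+e_1(t)\quad\text{for $t>t_0$, $x\in K$, $\abs{y}\le M$, $\abs{z}\le R$,}
\]
where $e_1\in L^1_+$ and $\norm{e_1}_{L^1}\le\eps$. Let $u$ be a minimax subsolution for
$(H_1,h_1)$ and $v$ a minimax supersolution for $(H,h)$, with $u\le M$ and $v\ge-M$ on
$[t_0,T]\times K$. Then $u<v+\theta$ on $[t_0,T]\times K$.
\end{theorem}
\begin{proof}
(i) Choice of constants: We may assume that $\theta\le2M$. Take $\lambda$ and $\beta$
from Assumption~\ref{A:Structure}~(ii). We may also assume that $\beta$ is constant on
$[2M,\infty)$. Then
\[
\Theta(q):=\int_\theta^q\frac{\dd r}{\beta(r)}
\]
is an increasing $C^1$ diffeomorphism from $(0,\infty)$ onto $\R$. Put
\begin{equation}\label{E:Constants}
\Lambda_0:=\norm{\lambda}_{L^1}+1,\qquad q_0:=\Theta^{-1}(-\Lambda_0),\qquad
\eps:=\tfrac14\min\{q_0,\beta(q_0)\}.
\end{equation}
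Take $r_0$, $e$, and $P$ from Assumption~\ref{A:Structure}~(i). Decrease $r_0$ so that
$h(x)-h(\tilde x)\le\eps$ whenever $x,\tilde x\in K$ and $\norm{x-\tilde x}_T\le r_0$. Since
$P$ is monotone and not integrable at $0$, there is a continuous $g\ge0$ with compact
support in $(0,r_0/2)$ such that
\begin{equation}\label{E:g}
\beta(2M)\,g(r)\le P(2r)\text{ on $(0,r_0/2)$}\quad\text{and}\quad
\int_0^\infty g(r)\,\dd r>\Theta(2M)+\Lambda_0 .
\end{equation}
Let $V$ be as in Lemma~\ref{L:Penalty}, and put $R:=\beta(2M)\max g$.

(ii) The barrier: Suppose that $u(t_1,x_1)-v(t_1,x_1)\ge\theta$ at some point of the
domain. By \eqref{E:SmallCost}, there are costs $c_1$ and $c$ as in
Lemma~\ref{L:Feedback} with $c_1,c\ge-e_2/2$, where $e_2\in L^1_+$ and
$\norm{e_2}_{L^1}\le\eps$. For $t\ge t_1$, define
\[
\Lambda(t):=\int_{t_1}^t\Bigl[\lambda+\frac{e+e_1+e_2}{\beta(q_0)}\Bigr]\,\dd s\le\Lambda_0,
\qquad W(t,x):=\Theta^{-1}\bigl(V(t,x)-\Lambda(t)\bigr)\ge q_0 .
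\]
Apply Lemma~\ref{L:Feedback} with
\[
Z(t,x,\tilde x):=\beta(W(t,x-\tilde x))\,\partial_xV(t,x-\tilde x).
\]
For the resulting characteristics, put
\[
D(t):=y(t)-\tilde y(t),\qquad w(t):=W(t,x-\tilde x),\qquad r(t):=\norm{x-\tilde x}_t .
\]
Then $D\le2M$ and $D(t_1)\ge\theta=w(t_1)$. By Lemma~\ref{L:Penalty},
\[
w'=(x'-\tilde x')\cdot z-\beta(w)\Lambda'\quad\text{a.e.}
\]

(iii) Two estimates: If $D(t)\ge w(t)$, then $V(t,x-\tilde x)\le\Theta(2M)+\Lambda_0$. By
\eqref{E:g}, this forces $N(t,x-\tilde x)<r_0/2$. Hence
\begin{equation}\label{E:Close}
D(t)\ge w(t)\quad\Longrightarrow\quad D(t)\ge q_0\text{ and }r(t)<r_0 .
\end{equation}

Next, consider the times at which $0<D<w$ and $r\le r_0$. At such times,
$-M\le\tilde y<y\le M$, and $z(t)$ is a non-negative multiple of $x(t)-\tilde x(t)$. If
$r(t)>0$, then $\abs{z(t)}\le P(r(t))$, by \eqref{E:g} and because
$r(t)\le2N(t,x-\tilde x)$. So $H(t,x,y,z)-H(t,\tilde x,y,z)\le e$. If $r(t)=0$, this
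difference vanishes. Therefore, at almost all such times,
\begin{equation}\label{E:Dw}
\begin{split}
D'&\ge(x'-\tilde x')\cdot z-H_1(t,x,y,z)+H(t,\tilde x,\tilde y,z)-e_2\\
&\ge(x'-\tilde x')\cdot z-\lambda\beta(D)-e-e_1-e_2\\
&\ge(x'-\tilde x')\cdot z-\beta(w)\Lambda'=w'.
\end{split}
\end{equation}
The last inequality uses $\beta(D)\le\beta(w)$ and $\beta(q_0)\le\beta(w)$.

(iv) Conclusion: Let $\tau$ be the largest time such that $D\ge w$ on $[t_1,\tau]$. If
$\tau<T$, then \eqref{E:Close} gives $D>0$ and $r<r_0$ on some interval
$[\tau,\tau+\delta]$. By \eqref{E:Dw}, the function $(w-D)^+$ is non-increasing there, so
it vanishes. This contradicts the choice of $\tau$. Thus $\tau=T$, and \eqref{E:Close}
yields
\[
q_0\le D(T)\le h_1(x)-h(\tilde x)\le2\eps<q_0,
\]
which is impossible.
\end{proof}

\begin{cor}\label{C:Comparison}
Let $H$ or $H_1$ satisfy Assumption~\ref{A:Structure}, and let $[t_0,T]\times K$ be a
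domain. Suppose that $H_1\le H$, and that $h_1\le h$ on $K$. If $u$ is a minimax
subsolution for $(H_1,h_1)$ and $v$ is a minimax supersolution for $(H,h)$, then
$u\le v$ on $[t_0,T]\times K$.

In particular, under Assumption~\ref{A:Structure}, every minimax subsolution of
\eqref{E:HJ} lies below every minimax supersolution.
\end{cor}
\begin{proof}
On the domain, $u$ is bounded above and $v$ is bounded below. In case (A), this
follows from compactness and semicontinuity. Apply Theorem~\ref{T:Comparison} or its
mirror image with $e_1=0$, and let $\theta\downarrow0$.
\end{proof}

\section{Existence}\label{S:Existence}
The following construction needs no quantitative regularity of $H$ in $x$ or $y$.

\begin{proposition}\label{P:Envelopes}
Under Assumption~\ref{A:Basic} alone, there is a locally bounded function
$u_0:[0,T]\times\Omega\to\R$ whose lower semicontinuous envelope $(u_0)_*$ is a minimax
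supersolution of \eqref{E:HJ} and whose upper semicontinuous envelope $(u_0)^*$ is a
minimax subsolution.
\end{proposition}

\begin{theorem}\label{T:Main}
Under Assumptions~\ref{A:Basic} and~\ref{A:Structure}, problem \eqref{E:HJ} has exactly
one minimax solution $u$. It has the following properties.

\textup{(i)} Stability: Let $(H_n,h_n)$ satisfy Assumption~\ref{A:Basic}, in the same
case and with the same $L$. Let $u_n$ be corresponding minimax solutions that are
uniformly bounded on a domain $[t_0,T]\times K$. Suppose that $h_n\to h$ uniformly on
$K$ and that, for every $R$, there are $e_n\to0$ in $L^1$ with $\abs{H_n-H}\le e_n(t)$
for $x\in K$ and $\abs{y},\abs{z}\le R$. Then $u_n\to u$ uniformly on $[t_0,T]\times K$.

\textup{(ii)} Consistency: Let $\varphi$ have path derivatives and satisfy
\eqref{E:HJ}. In case \textup{(B)}, let $\varphi$ and $\partial_x\varphi$ be bounded. Then
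$\varphi=u$.
\end{theorem}

\subsection{Proof of Proposition~\ref{P:Envelopes}}
Call a set $E\subset[0,T]\times\Omega\times\R$ \emph{upper stable} if
\begin{itemize}
\item $y\ge h(x)$ whenever $(T,x,y)\in E$, and
\item for all $(t_0,x_0,y_0)\in E$, $t_1\in(t_0,T]$, $z\in\R^d$, and $c\in\cC(z)$, some
$(x,y)\in\cY^c_+(t_0,x_0,y_0,z)$ satisfies $(t_1,x,y(t_1))\in E$.
\end{itemize}
Define \emph{lower stable} sets in the same way, with $y\le h(x)$ and $\cY^c_-$. Let
$E^+$ be the union of all upper stable sets, and let $E^-$ be its complement.

(i) Structure of $E^+$: Clearly, $E^+$ is the largest upper stable set. It contains
every point $(T,x,y)$ with $y\ge h(x)$. By Lemma~\ref{L:Order}, the set of all
$(t,x,y+a)$ with $(t,x,y)\in E^+$ and $a\ge0$ is upper stable. So $E^+$ is
\emph{upward closed}, i.e., it is preserved when the last coordinate is increased.

(ii) $E^-$ is lower stable: The terminal condition follows from (i). Fix $t_1$, $z$,
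and $c\in\cC(z)$. Let $F$ be the set of points $(t_0,x_0,y_0)$ with $t_0<t_1$ such that
\[
(t_1,x,y(t_1))\in E^+\quad\text{for all $(x,y)\in\cY^c_-(t_0,x_0,y_0,z)$.}
\]
We have to show that $F\subset E^+$. For this, it suffices that $E^+\cup F$ be upper
stable.

By the reversed form of Lemma~\ref{L:Order}, a characteristic that starts above
$y_0$ dominates one with the same path that starts at $y_0$. Hence $F$ is upward
closed. Now let $(t_0,x_0,y_0)\in F$, $t_2\in(t_0,T]$, and $\tilde c\in\cC(\tilde z)$. Take
$x$ and $y_-\le y_+$ from Lemma~\ref{L:Meet}.

\emph{Case 1.} Let $t_2<t_1$. By concatenation, $(t_2,x,y_-(t_2))\in F$. Therefore
$(t_2,x,y_+(t_2))\in F$.

\emph{Case 2.} Let $t_2\ge t_1$. Then $(t_1,x,y_-(t_1))\in E^+$, and therefore
$(t_1,x,y_+(t_1))\in E^+$. Since $E^+$ is upper stable, $(x,y_+)$ can be continued from
time $t_1$ so that it lies in $E^+$ at time $t_2$.

Thus $E^+\cup F$ is upper stable.

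(iii) Definition of $u_0$: Let $(t_n,x_n,y_n)\in E^+$. In case (A), assume that
$(t_n,x_n)$ converges. Use stability with $t_1=T$, $z=0$, and a cost $c\ge-L$. This
gives characteristics $(\xi_n,\eta_n)$ with
\[
\eta_n(t_n)=y_n,\qquad\eta_n'\le m(t)(1+\abs{\eta_n}),\qquad\eta_n(T)\ge h(\xi_n)\ge-C,
\]
where $m\in L^1_+$ and $C$ do not depend on $n$. In case (A), this uses
Remark~\ref{R:X}. Consequently, $(y_n)$ is bounded below. In the same way, $(y_n)$ is
bounded above if the points belong to $E^-$. Since $E^+$ is upward closed, it follows
that
\[
u_0(t,x):=\inf\{y:(t,x,y)\in E^+\}=\sup\{y:(t,x,y)\in E^-\}
\]
is finite. As $(t,x,u_0(t,x)\pm1)\in E^\pm$, the function $u_0$ is locally bounded, and it
is bounded in case (B).

(iv) The envelopes: Let $t_0\in[0,T]$, $y_0\ge(u_0)_*(t_0,x_0)$, and $c\in\cC(z)$. There
are points $(t_n,x_n,y_n)\in E^+$ that converge to $(t_0,x_0,y_0)$. By stability and
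concatenation, there are $(\xi_n,\eta_n)\in\cY^c_+(t_n,x_n,y_n,z)$ with
$(t,\xi_n,\eta_n(t))\in E^+$ for all $t=kT2^{-n}\in[t_n,T]$. In particular,
$\eta_n(T)\ge h(\xi_n)$. Lemma~\ref{L:Compact} gives
$(\xi,\eta)\in\cY^c_+(t_0,x_0,y_0,z)$ with $\eta(T)\ge h(\xi)$ and
\[
\eta(t)\ge\liminf_nu_0(t,\xi_n)\ge(u_0)_*(t,\xi)
\]
for all dyadic multiples $t$ of $T$ in $(t_0,T]$.

For $t_0=T$, the inequality $\eta(T)\ge h(\xi)$ shows that $(u_0)_*(T,\cdot)\ge h$. For
$t_0<T$, lower semicontinuity gives $\eta\ge(u_0)_*(\cdot,\xi)$ on all of $[t_0,T]$. So
$(u_0)_*$ is a minimax supersolution. The mirror argument, applied to the lower
stable set $E^-$, shows that $(u_0)^*$ is a minimax subsolution. \qed

\subsection{Proof of Theorem~\ref{T:Main}}
Corollary~\ref{C:Comparison} gives $(u_0)^*\le(u_0)_*$. So $u:=u_0$ is a minimax
solution, and the same corollary gives uniqueness. Part (i) follows from
Theorem~\ref{T:Comparison} and its mirror image.

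For (ii), suppose that $\theta:=(\varphi-u)(t_1,x_1)>0$. Take a domain that contains
$(t_1,x_1)$. On it, let $M$ bound $\abs{\varphi}$ and $\abs{u}$, and let $R$ bound
$\abs{\partial_x\varphi}$. Define $\Theta$, $\Lambda_0$, and $q_0$ as in
\eqref{E:Constants}. By \eqref{E:SmallCost}, there is a cost $c\ge-\delta L$, valid for
$\abs{z}\le R$, with $\delta\norm{L}_{L^1}<\beta(q_0)$. Apply Lemma~\ref{L:Feedback} with
$v=u$ and $Z(t,x,\tilde x)=\partial_x\varphi(t,\tilde x)$. The function
$D(t):=\varphi(t,\tilde x)-\tilde y(t)$ satisfies $D(t_1)=\theta$ and
\[
D'\ge-\lambda\beta(D)-\delta L\quad\text{a.e.~on $\{D>0\}$.}
\]
As long as $D\ge q_0$, we therefore have
$\Theta(D)\ge-\norm{\lambda}_{L^1}-\delta\norm{L}_{L^1}/\beta(q_0)>-\Lambda_0$. So $D$ never
reaches $q_0$. This contradicts $D(T)\le0$. Hence $\varphi\le u$, and $\varphi\ge u$ follows
by Remark~\ref{R:Symmetry}. \qed

\section{The non-path-dependent case and optimality}\label{S:Sharp}
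Fix $d\ge1$, one of the cases (A) and (B), and an integrable $L\ge1$. Given moduli
$\omega$ and $\kappa$, let $\cH(\omega,\kappa)$ be the set of pairs $(H,h)$ that satisfy
Assumption~\ref{A:Basic} and, for some $\lambda\in L^1_+$, inequality \eqref{E:Class}.
In \eqref{E:Osgood}, we use the conventions $1/0=\infty$ and $1/\infty=0$.

\begin{theorem}\label{T:Sharp}
The following statements are equivalent.
\begin{itemize}
\item[(a)] Conditions \eqref{E:Area} and \eqref{E:Osgood} hold.
\item[(b)] For every $(H,h)\in\cH(\omega,\kappa)$, each minimax subsolution lies below
each minimax supersolution.
\item[(c)] For every $(H,h)\in\cH(\omega,\kappa)$, there is exactly one minimax solution.
\item[(d)] For every $(H,h)\in\cH(\omega,\kappa)$, there is at least one minimax solution.
\end{itemize}
Moreover, in case \textup{(A)}, if \eqref{E:Area} fails, then some
$(H,h)\in\cH(\omega,\kappa)$ has two distinct minimax solutions.
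\end{theorem}

The proof occupies the rest of the paper. Put
\[
P_\eps(r):=\sup\{p\ge0:\omega(r,p)\le\eps\},\qquad r>0,
\]
with $\sup\emptyset:=0$. This function is non-increasing, $P_\eps(0+)=\infty$, and the
area in \eqref{E:Area} equals $\int_0^1P_\eps(r)\,\dd r$. We write
$\phi(s):=\min\{1,s^+\}$. By monotonicity and subadditivity, every modulus satisfies
\begin{equation}\label{E:Subadd}
\phi(r/\rho)\,\omega(\rho,p)\le2\,\omega(r,p)\quad\text{for $r\ge0$, $\rho>0$.}
\end{equation}

\subsection{Sufficiency}
Assume (a). We check Assumption~\ref{A:Structure}. If $P_\eps(r_0)=\infty$ for some
$r_0>0$, take $P(r)=1/r$. Otherwise take $P=P_\eps/2$, and choose $r_0$ with
$\omega(r_0,0)\le\eps$. In both cases, the inequality in (i) holds with $e=\eps\lambda$,
and $\eps$ is arbitrary.

The function $\beta:=\sup_p\kappa(\cdot,p)$ is non-decreasing and subadditive, and
\eqref{E:Osgood} forces $\beta(0+)=0$. So $\beta$ is finite and continuous. It is
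positive on $(0,\infty)$ unless it vanishes identically, and then we replace it by
$\beta(q)=q$. This gives (ii).

Hence (b) holds by Corollary~\ref{C:Comparison}. Proposition~\ref{P:Envelopes} shows
that (b) implies (c), and (c) implies (d). It remains to construct the
counterexamples.

\subsection{A criterion for non-existence}
Our examples are built from functions of real variables. A Hamiltonian
$\widehat H(\xi,y,z)$ on $\R^3$ stands for $\widehat H(x^1(t),y,z^1)$, and a function
$w(t,\xi)$ stands for $w(t,x^1(t))$, where the superscript denotes the first
coordinate. This identification preserves semicontinuity. The paths that we
construct move only in the first coordinate, with speed at most $1$, so they belong
to $\cX^L$.

\begin{lemma}\label{L:NonExistence}
Let $\widehat H:\R^3\to[0,1]$ be continuous and $1$-Lipschitz in $z$, with $\widehat H=0$
where $\max\{\xi,y\}\le0$. Let $\widehat h:\R\to\R$ be continuous and strictly increasing,
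with $\widehat h(0)=0$. Let $w\in C^1([0,T]\times(0,\infty))$ satisfy
\[
w\ge\widehat h,\qquad w(T,\cdot)=\widehat h,\qquad\inf_{\xi>0}w(0,\xi)>0 .
\]
Suppose that, for every $\delta>0$, there is a Lipschitz function $G$ on $\R^3$ with
$0\le G\le\widehat H$ that is non-decreasing and $1$-Lipschitz in $z$ and satisfies
\begin{equation}\label{E:wSub}
w_t+G(\xi,w,w_\xi)\ge0\quad\text{for $\xi\ge\delta$.}
\end{equation}
Let $h(x):=\widehat h(\pi(x^1(T)))$, where $\pi$ is the projection onto $[-C,C]$ and
$C:=2\exp\norm{L}_{L^1}$. Then $(\widehat H,h)$ satisfies both \textup{(A)} and
\textup{(B)}, and in neither case does it have a minimax solution.
\end{lemma}
\begin{proof}
The first claim is clear. Taking $\Gamma(s)=s$ shows that a solution in case (B) is
also a solution in case (A). So we work in case (A) and suppose that $u$ is a minimax
solution. For $\abs{\xi}\le1$, let $x_\xi$ be the constant path $(\xi,0,\dots,0)$. By
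Gronwall's inequality, $h(x)=\widehat h(x^1(T))$ on $\cX^L(0,x_\xi)$. Fix $\delta\in(0,1)$.

(i) A lower bound for $\xi>0$: Let $\underline w:=w$ for $\xi\ge\delta$ and
$\underline w:=\widehat h$ for $\xi<\delta$. This function is upper semicontinuous. We
claim that it is a minimax subsolution for $(G,\widehat h)$. By Lemma~\ref{L:Order}, it
suffices to find, for each starting point and each $z$, a path $\xi(\cdot)$ along
which $Y(t):=\underline w(t,\xi(t))$ is absolutely continuous and
\[
Y'\ge\xi'z-G(\xi,Y,z).
\]
From a point with $\xi<\delta$, take the constant path. From a point with $\xi\ge\delta$,
solve the differential inclusion
\[
\xi'=1\text{ if }w_\xi>z,\qquad\xi'\in[0,1]\text{ if }w_\xi=z,\qquad\xi'=0\text{ if }w_\xi<z .
\]
Its right-hand side is bounded and upper semicontinuous with non-empty compact convex
values, so a solution exists \cite[section~7]{Filippov}. It stays in
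$[\delta,\infty)$ and extends up to time $T$. Along it,
\[
\xi'(w_\xi-z)=(w_\xi-z)^+\ge G(\xi,w,w_\xi)-G(\xi,w,z).
\]
Together with \eqref{E:wSub}, this proves the claim. Since $G$ satisfies
Assumption~\ref{A:Structure} and $G\le\widehat H$, Corollary~\ref{C:Comparison} gives
$u(0,x_\xi)\ge w(0,\xi)$ for $\xi\in[\delta,1]$.

(ii) An upper bound for $\xi<0$: The Hamiltonian
$\overline G(\xi,y):=\phi(1+\max\{\xi,y\}/\delta)$ is Lipschitz and dominates $\widehat H$.
Let $\overline w:=\widehat h$ where $\max\{\xi,\widehat h(\xi)\}\le-\delta$, and
$\overline w:=\widehat h+T-t$ elsewhere. This function is lower semicontinuous, and
$\overline w_t\le-\overline G(\xi,\overline w)$. Constant paths and Lemma~\ref{L:Order} show
that it is a minimax supersolution for $(\overline G,\widehat h)$. Hence
$u(0,x_\xi)\le\overline w(0,\xi)$ by Corollary~\ref{C:Comparison}.

Letting $\delta\downarrow0$, we get $u(0,x_\xi)\ge\inf w(0,\cdot)>0$ for $\xi\in(0,1]$, and
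$u(0,x_\xi)\le\widehat h(\xi)<0$ for $\xi\in[-1,0)$. This contradicts the continuity
of~$u$.
\end{proof}

The projection $\pi$ is needed only for case (B). Without it, the proof shows that
$(\widehat H,\widehat h)$ has no minimax solution in case (A), however large $L$ is chosen.

\subsection{Failure of the area condition}
Suppose that $\int_0^1P_\eps(r)\,\dd r<\infty$ for some $\eps>0$. We regularize $P_\eps$ by
\[
P(r):=1+\frac{2}{r^2}\int_0^rsP_\eps(s)\,\dd s=1+2\int_0^1sP_\eps(rs)\,\dd s,\qquad r>0 .
\]
Then $P$ is non-increasing and $P\ge1+P_\eps$. In particular, $P(0+)=\infty$ and
\begin{equation}\label{E:omegaP}
\omega(r,P(r))>\eps\quad\text{for all $r>0$.}
\end{equation}
By Fubini's theorem, $\int_0^1P\,\dd r\le1+2\int_0^1P_\eps\,\dd r<\infty$. Since $r^2P(r)$ is
non-decreasing, $\log P$ is $(2/\rho)$-Lipschitz on $[\rho,\infty)$ for every $\rho>0$.

Let $F:\R\to[0,1]$ be $1$-Lipschitz, zero on $(-\infty,1]$, and constant on $[3,\infty)$.
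Put
\[
k(r,z):=F(z/P(r))\text{ for $r>0$},\qquad k(0,z):=0 .
\]
Then $k$ is continuous and $1$-Lipschitz in $z$. As $F\circ\exp$ is $3$-Lipschitz,
$k(\cdot,z)$ is $(6/\rho)$-Lipschitz on $[\rho,\infty)$ for every $z$. We claim that
\begin{equation}\label{E:kModulus}
\abs{k(r,z)-k(\tilde r,z)}\le\frac{12}{\eps}\,\omega(\abs{r-\tilde r},\abs{z}).
\end{equation}
Indeed, if $k(\cdot,z)$ does not vanish identically, then $z=P(\rho)$ for some
$\rho>0$, and $k(\cdot,z)=0$ on $[0,\rho]$. So the left-hand side is at most
$6\,\phi(\abs{r-\tilde r}/\rho)$, and \eqref{E:kModulus} follows from \eqref{E:Subadd} and
\eqref{E:omegaP}. Consequently, the Hamiltonians $k(\xi^+,z)$ and $k(\abs{\xi},z)$
satisfy \eqref{E:Class}, whatever $\kappa$ is. Finally, put
\[
S(\xi):=\int_0^\xi P(\abs{r})\,\dd r .
\]
This is an increasing homeomorphism of $\R$. Its inverse $X$ is $C^1$, with
$X'=1/P(\abs{X})\in[0,1]$ and $X'(0)=0$.

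(i) Non-existence: Take $F(s)=\phi(s-1)$ and
\[
\widehat H=k(\xi^+,z),\qquad\widehat h=2S,\qquad w=2S+T-t,\qquad
G=\phi(2\xi/\delta-1)\,\widehat H .
\]
For $\xi\ge\delta$, we have $w_t+G(\xi,w,w_\xi)=-1+F(2)=0$. So
Lemma~\ref{L:NonExistence} applies, and (d) fails.

(ii) Non-uniqueness in case (A): Take $F(s)=(1-\abs{s-2})^+$, $\widehat H=k(\abs{\xi},z)$,
and $\widehat h=\max\{S,3S\}$. In the variable $\sigma=S(\xi)$, put
$w_a:=a\sigma+F(a)(T-t)$ for $a=1,2,3$. We show that the distinct continuous functions
\[
u_1:=\max\{w_1,w_3\}\quad\text{and}\quad u_2:=\max\{w_1,w_2,w_3\}
\]
are minimax solutions. Both equal $\widehat h$ at time $T$.

Fix $z$. Consider paths $\xi=X(\sigma)$ with $\abs{\sigma'}\le1$, and write
$s:=zX'(\sigma)$. The characteristic equation becomes
\[
y'=\sigma's-F(s).
\]
Define an \emph{$a$-path} by solving $\sigma'=(F(s)-F(a))/(s-a)$ until $s$ first equals
$a$, and keeping $\sigma$ constant afterwards. By Peano's theorem, an $a$-path exists
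from every starting point. Along it, $\abs{\sigma'}\le1$ and $y'=a\sigma'-F(a)$, so
$y-w_a$ is constant. By choosing an index $a$ that attains the maximum at the
starting point, we see that $u_1$ and $u_2$ are subsolutions.

For $a\in\{1,3\}$, the velocity of an $a$-path vanishes near $\sigma=0$, because
$\abs{s}<1$ there. So $\sigma$ keeps its sign, and $u_1=w_a$ along the path if this
holds initially. Hence $u_1$ is a supersolution.

Finally, $u_2=w_3$ on $\{\sigma\ge T-t\}$ and $u_2=w_1$ on $\{\sigma\le-(T-t)\}$. No path
with $\abs{\sigma'}\le1$ leaves either region, so we use a $3$-path in the first and a
$1$-path in the second. From any other point, keep $\sigma$ constant until one of
these regions is reached. Until then, $u_2=w_2$ decreases at rate $1$, while
$y'=-F(s)\ge-1$. Hence $u_2$ is a supersolution as well.

\subsection{Failure of the uniform Osgood condition}
Put $\bar\kappa:=\sup_p\kappa(\cdot,p)$, and suppose that
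$\int_0^1\dd q/\bar\kappa(q)<\infty$. For $j\ge0$, let
\[
q_j:=2^{-j},\qquad b_j:=\tfrac12\min\{1,\bar\kappa(q_j)\}.
\]
Then $(b_j)$ is positive and non-increasing, and $\sum_jq_j/b_j<\infty$. Choose
$0\le p_j\uparrow\infty$ with $\kappa(q_j,p_j)\ge b_j$. Define
\[
G_n(y,z):=\max_{j\le n}\,b_j\,\phi(y/q_j)\,\phi(z-p_j),\qquad\widehat H:=\sup_nG_n .
\]
Each $G_n$ is Lipschitz, and it is non-decreasing and $1$-Lipschitz in $z$. Locally in
$z$, we have $\widehat H=G_n$ for large $n$. So $\widehat H$ is continuous and
$1$-Lipschitz in $z$. It takes values in $[0,1]$ and vanishes for $y\le0$. By
\eqref{E:Subadd} for $\kappa$,
\[
\widehat H(y,z)-\widehat H(\tilde y,z)\le\sup_{j:\,p_j<z}b_j\,\phi\Bigl(\frac{y-\tilde y}{q_j}\Bigr)
\le2\,\kappa(y-\tilde y,\abs{z})\quad\text{for $y\ge\tilde y$.}
\]
Thus $\widehat H$ satisfies \eqref{E:Class}, whatever $\omega$ is.

Let $b(y):=\sup_jb_j\,\phi(y/q_j)$. If $y\ge q_n$, only the indices $j\le n$ matter,
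because $(b_j)$ is non-increasing. So $b$ is positive, continuous, and non-decreasing
on $(0,\infty)$, and
\begin{equation}\label{E:Gb}
G_n(y,z)=b(y)\quad\text{for $y\ge q_n$ and $z\ge p_n+1$.}
\end{equation}
Since $b\ge b_j$ on $[q_j,2q_j]$, the function $B(y):=\int_0^y\dd q/b(q)$ is finite. It is
a homeomorphism of $[0,\infty)$.

For $y>0$, let $n(y):=\min\{j:q_j\le y\}$. Choose a continuous function $\Pi$ on
$(0,\infty)$ that is constant for large $y$ and satisfies $\Pi(y)\ge p_{n(y)}+1$. On
$[0,\infty)$, let $\widehat h$ be the inverse of $y\mapsto\int_0^y\dd q/\Pi(q)$. For $\xi<0$,
let $\widehat h(\xi):=\xi$. Define
\[
w(t,\xi):=B^{-1}\bigl(B(\widehat h(\xi))+T-t\bigr),\qquad\xi>0 .
\]
Then $w$ is $C^1$, $w\ge\widehat h$, $w(T,\cdot)=\widehat h$, and $w(0,\cdot)\ge B^{-1}(T)>0$.
Moreover,
\[
w_t=-b(w),\qquad w_\xi=\frac{b(w)}{b(\widehat h)}\,\Pi(\widehat h)\ge\Pi(\widehat h).
\]
Given $\delta>0$, put $n:=n(\widehat h(\delta))$. For $\xi\ge\delta$, the index
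$j:=n(\widehat h(\xi))$ satisfies $j\le n$, $w\ge q_j$, and $w_\xi\ge p_j+1$. By
\eqref{E:Gb},
\[
G_n(w,w_\xi)\ge G_j(w,w_\xi)=b(w)=-w_t .
\]
So Lemma~\ref{L:NonExistence} applies with $G=G_n$, and (d) fails. The proof of
Theorem~\ref{T:Sharp} is complete. \qed

\end{document}
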